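\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }
     {\hfill\rule{0.5em}{0.5em}\par\medskip}

\title{A short proof of the global time-renormalization theorem for the gravitational $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anto\~nana, Chartier, Makazaga and Murua found a fictitious time $\tau$ in which every solution of the {\em gravitational} $N$-body problem is holomorphic in the strip $|\im(\tau)|\leq 0.0444443$, whatever the masses and the initial values. This work gives a short proof of their theorem. The time-renormalization function is first written as $(X^TX)^{-1/2}$ for a suitable vector $X$. It is then shown that the largest angle $\Phi$ that $X$ or a relative position makes with its own complex conjugate satisfies $\sin\Phi\leq\frac52|\im(\tau)|$, and that no singularity occurs while this angle stays away from $\pi/2$. The argument needs no majorant series and no numerical computation, and it gives the wider strip $|\im(\tau)|<2/5$. Finally, an explicit example shows that $2/5$ cannot be replaced by $0.71$.
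\end{abstract}

\section{Introduction}

The subject of this paper is the motion of $N\geq2$ point masses under their mutual gravitational attraction. Body $i$ has {\em mass} $m_i\geq0$, {\em position} $q_i\in\R^3$ and {\em velocity} $v_i\in\R^3$, and at least one mass is positive. With $G>0$ the gravitational constant, Newton's equations are
\begin{equation}
\label{eq:Nbody}
\frac{dq_i}{dt}=v_i,\qquad
\frac{dv_i}{dt}=g_i(q):=\sum_{k\neq i}\frac{G\,m_k}{\|q_i-q_k\|^3}\,(q_k-q_i),\qquad i=1,\ldots,N.
\end{equation}
They make sense as long as $q=(q_1,\ldots,q_N)$ avoids the set $\Delta\subset\R^{3N}$ of configurations in which two positions coincide.

Solutions of (\ref{eq:Nbody}) are analytic, but their complex singularities approach the real $t$-axis during close encounters. The classical remedy is a change of independent variable. It underlies the globally convergent series of Sundman~\cite{sundman} for three bodies with non-zero angular momentum, and the work of Babadzanjanz~\cite{babadzanjanz} and Wang~\cite{wang} for general $N$. Given a positive {\em time-renormalization function} $s(q,v)$, one sets $dt/d\tau=s(q,v)$ and studies the problem
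\begin{equation}
\label{eq:Nbodytau}
\frac{dq_i}{d\tau}=s(q,v)\,v_i,\qquad
\frac{dv_i}{d\tau}=s(q,v)\,g_i(q),\qquad
(q,v)|_{\tau=0}=(q^0,v^0).
\end{equation}
The following notion is due to Anto\~nana, Chartier, Makazaga and Murua~\cite{acmm}.

\begin{definition}
\label{def:timereg}
A positive real-analytic function $s$ on $(\R^{3N}\backslash\Delta)\times\R^{3N}$ gives a {\em uniform global time-renormalization} with parameter $\beta>0$ if every real solution of (\ref{eq:Nbodytau}) has a holomorphic extension to the strip $|\im(\tau)|\leq\beta$.
\end{definition}

Their main theorem \cite[Theorem~3]{acmm} asserts that
\begin{equation}
\label{eq:s}
s(q,v)=\Bigg(\sum_{i<j}\frac{\|v_i-v_j\|^2}{\|q_i-q_j\|^2}
+\sum_{i<j}\frac{K_i(q)+K_j(q)}{\|q_i-q_j\|}\Bigg)^{-1/2},
\quad
K_i(q)=\sum_{k\neq i}\frac{G\,m_k}{\|q_i-q_k\|^2},
\end{equation}
has this property with $\beta=0.0444443$. The proof in~\cite{acmm} bounds the radius of convergence in physical time, estimates the variation of $s$ through a chain of auxiliary functions, inverts the complex map $t\mapsto\tau$, and optimizes a parameter numerically. A second proof, by Anto\~nana, Chartier and Murua~\cite{acm}, roughly doubles $\beta$. It develops a calculus of majorant series and compares the solution with that of an auxiliary nonlinear system of two differential equations. A revised abstract of~\cite{acm} on arXiv announces the value $0.1206$, obtained with a sharper majorant (we quote this value from the abstract only).

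Our contribution is a proof that rests on one differential inequality and gives every $\beta<2/5$. The earlier proofs measure how far the complex solution moves from its initial value. We measure instead, by a single angle, how far it is from being {\em real}. This angle can be estimated using only the current state. We keep from~\cite{acmm} the complexification of the mutual distances and the comparison of $g_i$ with $K_i$, and from~\cite{acm} the idea of working directly in the variable $\tau$. No result of either paper is used. Continuing a solution by means of bounds along rays, and covering a strip by disks of fixed radius, are classical devices.

The article is organized as follows. Section~\ref{sect:main} states the results: the angle is introduced in Subsection~\ref{ss:extension}, the inequality and the theorem appear in Subsection~\ref{ss:renormalization}, and two variants are treated in Subsection~\ref{ss:altfcn}. Section~\ref{sect:proofs} contains the proofs. Section~\ref{sect:example} bounds $\beta$ from above on an example, and Section~\ref{sect:conclusions} concludes.

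\section{Main results}
\label{sect:main}

We first describe a complex domain, the same for all initial values, on which (\ref{eq:Nbodytau}) is holomorphic. We then state an estimate valid throughout that domain (Proposition~\ref{prop:speed}) and the theorem that follows from it (Theorem~\ref{th:s}). Both are proved in Section~\ref{sect:proofs}. Unless otherwise stated, $s$ is given by (\ref{eq:s}).

\subsection{Holomorphic extension of the renormalized equations}
\label{ss:extension}

We write $\|\cdot\|$ for the Hermitian norm of $\C^n$, so that $|u^Tw|\leq\|u\|\,\|w\|$. For $u\neq0$, let $\varphi(u)\in[0,\pi]$ be the angle between $u$ and its conjugate $\bar u$ in the Euclidean space $\C^n=\R^{2n}$. In other words,
\begin{equation}
\label{eq:angle}
\re(u^Tu)=\|u\|^2\cos\varphi(u).
\end{equation}

\begin{lemma}
\label{lem:angle}
Every $C^1$ curve $u:[x_0,x_1]\to\C^n\backslash\{0\}$ satisfies
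$$
|\varphi(u(x_1))-\varphi(u(x_0))|\leq 2\int_{x_0}^{x_1}\frac{\|u'(x)\|}{\|u(x)\|}\,dx.
$$
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:angle}]
The derivative of $e=u/\|u\|$ is the component of $u'/\|u\|$ tangent to the unit sphere. Hence the spherical curves $e$ and $\bar e$ both have length at most $\int\|u'\|/\|u\|$. Since $\varphi(u)$ is the spherical distance from $e$ to $\bar e$, the claim follows from the triangle inequality.
\end{proof}

For $(q,v)\in\C^{6N}$ and $i\neq j$, put $r_{ij}=q_i-q_j$. On the open set where $\re(r_{ij}^Tr_{ij})>0$ for all $i\neq j$, we define, with principal square roots, $d_{ij}=d_{ji}=(r_{ij}^Tr_{ij})^{1/2}$ and
\begin{equation}
\label{eq:ab}
a_{ij}=\frac{v_i-v_j}{d_{ij}}\in\C^3\quad(i<j),
\qquad
b_{ijk}=\frac{\sqrt{G\,m_k}}{d_{ik}\,d_{ij}^{1/2}}\in\C\quad(j\neq i,\ k\neq i).
\end{equation}
Here $j=k$ is allowed. We collect all the $a_{ij}$ in one vector $a$ and all the $b_{ijk}$ in one vector $b$, and we set $X=(a,b)$. At real points, $a^Ta$ and $b^Tb$ are the two sums in (\ref{eq:s}), so that
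\begin{equation}
\label{eq:sX}
s=(X^TX)^{-1/2},\qquad g_i=-\sum_{k\neq i}G\,m_k\,\frac{r_{ik}}{d_{ik}^3}.
\end{equation}

The vector $X$ now plays the same role as the relative positions, and we treat them together. Let $\F$ be the family consisting of $X$ and the $r_{ij}$. Formulas (\ref{eq:sX}) extend the right-hand side of (\ref{eq:Nbodytau}) holomorphically to the open set
$$
\Omega=\{(q,v)\in\C^{6N}\ :\ \re(u^Tu)>0\ \mbox{ for all } u\in\F\}.
$$
The real points of $\Omega$ are exactly those of $(\R^{3N}\backslash\Delta)\times\R^{3N}$. The function
$$
\Phi=\max_{u\in\F}\varphi(u)
$$
is continuous on $\Omega$, takes values in $[0,\pi/2)$, and vanishes at real points.

\subsection{Uniform global time-renormalization}
\label{ss:renormalization}

The only estimate we need on the equations of motion is the following.

\begin{proposition}
\label{prop:speed}
Along any holomorphic solution of (\ref{eq:Nbodytau}) with values in $\Omega$,
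\begin{equation}
\label{eq:speed}
\Big\|\frac{du}{d\tau}\Big\|\leq\frac{5}{4\cos\Phi}\,\|u\|\qquad\mbox{for all } u\in\F.
\end{equation}
\end{proposition}

By Lemma~\ref{lem:angle}, $\sin\Phi$ therefore changes at rate at most $5/2$. Starting from a real point, it needs a time at least $2/5$ to reach the value $1$. This leads to the main theorem.

\begin{theorem}
\label{th:s}
Let $q^0\in\R^{3N}\backslash\Delta$ and $v^0\in\R^{3N}$. The solution of (\ref{eq:Nbodytau})--(\ref{eq:s}) exists for all $\tau\in\R$ and extends uniquely to a holomorphic solution, with values in $\Omega$, on the strip
$$
\{\tau\in\C\ :\ |\im(\tau)|<2/5\}.
$$
On this strip, $\sin\Phi\leq\frac52|\im(\tau)|$. In particular, (\ref{eq:s}) satisfies Definition~\ref{def:timereg} for every $\beta\in(0,2/5)$, including $\beta=0.0444443$.
\end{theorem}

\begin{remark}
The real $\tau$-axis covers the whole maximal interval $(t_a,t_b)$ of the corresponding solution of (\ref{eq:Nbody}). Indeed, $t(\tau)=\int_0^\tau s$ maps $\R$ onto a subinterval $I$ of $(t_a,t_b)$. Its inverse is the restriction to $I$ of the function $t\mapsto\int_0^t s^{-1}$, which is strictly increasing on $(t_a,t_b)$. This function already maps $I$ onto $\R$, so $I=(t_a,t_b)$.
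\end{remark}

\begin{remark}
The map $\sigma=\tanh(5\pi\tau/8)$ sends the strip conformally onto the unit disk. As in \cite{sundman,acmm}, it follows that $q$, $v$ and $t$ are represented along the whole motion by power series in $\sigma$ that converge for $|\sigma|<1$.
\end{remark}

\subsection{Alternative time-renormalization functions}
\label{ss:altfcn}

Two variants considered in~\cite{acmm} are obtained by changing the vector $b$. Apart from the identity $s^{-2}=X^TX$, its form matters only in inequalities (\ref{eq:bdot}) and (\ref{eq:force}) below.

The first variant replaces $K_i+K_j$ in (\ref{eq:s}) by $\sum_l K_l$. Here we take for $b$ the vector with entries $\sqrt{G\,m_k}\,d_{lk}^{-1}d_{ij}^{-1/2}$, for $i<j$ and $k\neq l$. These entries have the same form as those in (\ref{eq:ab}) and include them. Hence (\ref{eq:bdot}) and (\ref{eq:force}) still hold, and so does Theorem~\ref{th:s}, with the same strip.

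The second concerns forces of magnitude $G\,m_im_k\|q_i-q_k\|^{-\alpha-1}$ with $\alpha>0$, the exponent $2$ in $K_i$ being replaced by $\alpha+1$. We take $b_{ijk}=\sqrt{G\,m_k}\,d_{ik}^{-(\alpha+1)/2}d_{ij}^{-1/2}$. Then (\ref{eq:force}) still holds, and the factor $3/4$ in (\ref{eq:bdot}) becomes $(\alpha+2)/4$. The resulting half-width is $2/\sqrt{16+(\alpha+2)^2}$.

\section{Proofs of main results}
\label{sect:proofs}

We use Cauchy's existence theorem in its qualitative form (see \cite[Section~2.3]{hille}). {\em Let $f:\Omega\to\C^n$ be holomorphic on an open set $\Omega\subset\C^n$, and let $\mathcal K\subset\Omega$ be compact. There is $\varepsilon>0$ such that, for each $z^0\in\mathcal K$, the problem $z'=f(z)$, $z(0)=z^0$ has a holomorphic solution on $|\tau|<\varepsilon$ with values in $\Omega$. Any two solutions of this problem agree near $0$.}

\begin{proof}[Proof of Proposition~\ref{prop:speed}]
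Put $\gamma=(\cos\Phi)^{-1/2}\geq1$. By (\ref{eq:angle}), every $u\in\F$ satisfies $|u^Tu|\leq\|u\|^2\leq\gamma^2|u^Tu|$. Thus
\begin{equation}
\label{eq:gamma}
|d_{ij}|\leq\|r_{ij}\|\leq\gamma\,|d_{ij}|,\qquad |s|\,\|X\|\leq\gamma.
\end{equation}
Let a dot stand for $s^{-1}\,d/d\tau$, so that $\dot q_i=v_i$ and $\dot v_i=g_i$. For $i<j$ we have $\dot r_{ij}=d_{ij}\,a_{ij}$ and $\dot d_{ij}=r_{ij}^Ta_{ij}$. Hence, for all $i\neq j$,
\begin{equation}
\label{eq:rdot}
\|\dot r_{ij}\|\leq\|a\|\,\|r_{ij}\|,\qquad |\dot d_{ij}/d_{ij}|\leq\gamma\,\|a\|.
\end{equation}
Differentiating (\ref{eq:ab}) gives
$$
\dot a_{ij}=\frac{g_i-g_j}{d_{ij}}-\frac{\dot d_{ij}}{d_{ij}}\,a_{ij},
\qquad
\dot b_{ijk}=-\Big(\frac{\dot d_{ik}}{d_{ik}}+\frac12\,\frac{\dot d_{ij}}{d_{ij}}\Big)\,b_{ijk}.
$$
The second formula and (\ref{eq:rdot}) yield
\begin{equation}
\label{eq:bdot}
\|\dot b\|\leq\tfrac32\,\gamma\,\|a\|\,\|b\|\leq\tfrac34\,\gamma\,\|X\|^2.
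\end{equation}
Next, (\ref{eq:sX}) and (\ref{eq:gamma}) give $\|g_i\|/|d_{ij}|\leq\gamma\sum_{k\neq i}|b_{ijk}|^2$. Summing over the ordered pairs $i\neq j$, we get
\begin{equation}
\label{eq:force}
\sum_{i<j}\frac{\|g_i-g_j\|}{|d_{ij}|}\leq\gamma\,\|b\|^2.
\end{equation}
The norm of a vector is at most the sum of the norms of its blocks, so (\ref{eq:force}) and (\ref{eq:rdot}) imply
$$
\|\dot a\|\leq\gamma\,\|b\|^2+\gamma\,\|a\|^2=\gamma\,\|X\|^2.
$$
Since $1+(3/4)^2=(5/4)^2$, this and (\ref{eq:bdot}) give $\|\dot X\|\leq\frac54\gamma\|X\|^2$. Together with (\ref{eq:rdot}), we have shown that $\|\dot u\|\leq\frac54\gamma\,\|X\|\,\|u\|$ for every $u\in\F$. Multiplying by $|s|$ and using (\ref{eq:gamma}), we obtain (\ref{eq:speed}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:s}]
Let $D=\{|\tau|<R\}$, with $0<R\leq\infty$, be the largest disk centered at $0$ on which (\ref{eq:Nbodytau}) has a holomorphic solution with values in $\Omega$. Fix $\omega\in\C$ with $|\omega|=1$, and regard $\Phi$ as a function of $x\in[0,R)$ along the ray $\tau=\omega x$. Lemma~\ref{lem:angle} and Proposition~\ref{prop:speed}, applied to each $u\in\F$, give
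$$
|\Phi(x_1)-\Phi(x_0)|\leq\int_{x_0}^{x_1}\frac{5\,dx}{2\cos\Phi(x)},\qquad 0\leq x_0\leq x_1<R.
$$
Thus $\sin\Phi$ is locally Lipschitz, with derivative at most $5/2$ almost everywhere. As $\Phi(0)=0$,
\begin{equation}
\label{eq:sin}
\sin\Phi\leq\tfrac52\,|\tau|\qquad\mbox{on } D.
\end{equation}

Suppose that $R<2/5$. By (\ref{eq:sin}), $\cos\Phi$ is bounded away from $0$ on $D$. Integrating (\ref{eq:speed}) along rays then shows that $\log\|u\|$ is bounded on $D$ for each $u\in\F$. By (\ref{eq:angle}), there is $\delta>0$ with $\re(u^Tu)\geq\delta$ on $D$ for all $u\in\F$. Hence $s$ and the $g_i$ are bounded, and integrating (\ref{eq:Nbodytau}) bounds first $v$ and then $q$. The solution therefore stays in a compact subset of $\Omega$. Cauchy's theorem extends it to a disk of fixed radius $\varepsilon$ around each point of $D$. Two such extensions agree on their overlap, since a non-empty overlap is convex and meets $D$. We obtain a solution on $|\tau|<R+\varepsilon$, a contradiction. So $R\geq2/5$.

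The solution is real on $(-2/5,2/5)$, because its Taylor coefficients at $0$ are real. This interval does not depend on the initial value, so every real solution exists for all $\tau\in\R$. Taking any $\tau_0\in\R$ as initial time, we extend the solution to the disk $|\tau-\tau_0|<2/5$. Two overlapping disks share a real interval, so by the identity theorem these extensions define a unique holomorphic function on the strip. The bound on $\sin\Phi$ is (\ref{eq:sin}) for the disk centered at $\tau_0=\re(\tau)$.
\end{proof}

\section{An explicit example}
\label{sect:example}

The free fall of two bodies shows how much room is left in Theorem~\ref{th:s}. Take $N=2$ and $G\,(m_1+m_2)=1$, with the bodies initially at rest at distance $1$. Let $r$ be their distance and $w=dr/dt$. Conservation of energy gives $w^2=2/r-2$, so that $s^{-2}=(3-2r)/r^3$. Hence $r(\tau)=1-\tau^2/2+\cdots$ is an even function satisfying
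$$
(3-2r)\,\Big(\frac{dr}{d\tau}\Big)^2=2\,(1-r)\,r^2.
$$
Assume that the solution is holomorphic for $|\im(\tau)|\leq\beta$. Then so is $r$, which is a coordinate of $q_1-q_2$. The function $y(x)=r(\mathrm{i}x)=1+x^2/2+\cdots$ is real on $[0,\beta]$ and satisfies
$$
(3-2y)\,(y')^2=2\,(y-1)\,y^2.
$$
This identity excludes $y=3/2$, and it excludes $y'=0$ wherever $y>1$. So $y$ increases and stays below $3/2$. Separating variables, we find
$$
\beta<\int_1^{3/2}\sqrt{\frac{3/2-y}{y-1}}\;\frac{dy}{y}=\pi\Big(\sqrt{3/2}-1\Big)=0.7060\ldots
$$

\section{Concluding remarks}
\label{sect:conclusions}

Once $s^{-2}$ is written as a sum of squares, the main theorem of~\cite{acmm} follows from the single inequality (\ref{eq:speed}). The number of bodies and the masses never enter the constants, and vanishing masses need no separate treatment. The argument concerns exact solutions only. It does not replace the majorants of~\cite{acm} in the study of Runge--Kutta discretizations.

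By Theorem~\ref{th:s} and Section~\ref{sect:example}, the best half-width valid for (\ref{eq:s}), for all $N$, masses and initial values, lies between $2/5$ and $\pi(\sqrt{3/2}-1)$. We do not know its exact value.

\end{document}
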